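\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}

\title{On the sharp constant in Pisot's countability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the real numbers $\theta>1$ for which some geometric progression
$(\lambda\theta^n)$ stays within distance $t$ of the integers. Pisot showed that
they are countable when $t=1/(2(\theta+1)^2)$, and Boyd constructed uncountably
many when $t$ is about $1/\theta^2$. We close the gap between the constants $1/2$
and $1$: for $t=1/(2(\theta-1)(\theta-2))$ these numbers form a set of positive
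Hausdorff dimension in every interval of length $1$ contained in $[3,\infty)$.
We obtain the sharp constant also when $\lambda$ is prescribed.
\end{abstract}

\section{Introduction}

Let $\|x\|$ be the distance from $x$ to the nearest integer. An old question of
Hardy, still open, asks whether $\|\lambda\theta^n\|$ can tend to $0$ with
$\lambda\ne0$ and $\theta>1$ transcendental (see \cite{Ber,Bu}). It has been known
since the work of Pisot \cite{Pi} that no counterexample can come from a
cardinality argument. Indeed, only countably many $\theta>1$ admit a $\lambda>0$
such that
\begin{equation}\label{eq:pisot}
\|\lambda\theta^n\|\le \frac1{2(\theta+1)^2}\qquad\text{for all large } n
\end{equation}
(see \cite[Chapter 5]{Ber}). In the other direction, Boyd \cite{Bo} constructed in
1969 uncountably many $\theta$, among them arbitrarily large transcendental
numbers, such that for a suitable $\lambda>0$
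\begin{equation}\label{eq:boyd}
\|\lambda\theta^n\|\le \frac1{(\theta-1)(\theta-3)}\qquad\text{for all } n\ge0.
\end{equation}
For large $\theta$ these two bounds differ by a factor $2$.

The same factor appears when $\lambda$ is prescribed. Schleischitz \cite{Sch}, who
calls this the \emph{cardinality gap}, proved that the numbers $\theta$ with
$\|\lambda\theta^n\|\le t$ for all large $n$ are countable below $1/(2t)-1$, and
uncountable in every interval above $1/t+1$. He gave a heuristic argument that
uncountability should set in by $1/(2t)+1$, and noted that a proof seemed hard.
Related existence and dimension results are in \cite{Ba,BLR,BM,Le}.

Which constant is the right one? The classical constructions choose the integers
nearest to $\lambda\theta^n$ one after another, and the factor $2$ is the price of
having two choices at every step. With a smaller constant, a second choice exists
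only when a certain fractional part is close to $1/2$, and one does not know how
to prove that this happens along a given sequence. As far as we know, no constant
smaller than $1$ has been obtained.

We prove here that the right constant is Pisot's. More precisely
(Theorem~\ref{thm:main}), every interval of length $1$ in $[3,\infty)$ contains a
set of positive Hausdorff dimension of numbers $\theta$ such that, for a suitable
$\lambda\ge1$,
$$
\|\lambda\theta^n\|\le \frac1{2(\theta-1)(\theta-2)}\qquad\text{for all } n\ge0 .
$$
For prescribed $\lambda$ we obtain the bound $1/(2(\theta-2))$ for all large $n$
(Theorem~\ref{thm:fixed}). In both problems this locates the point where
uncountability begins up to an additive constant (Corollaries~\ref{cor:free}
and~\ref{cor:fixed}).

The proof follows a long lexicographically ordered list of sequences at once. The
list is arranged so that the relevant fractional parts go around the circle in
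small steps. Some of them are then close to $1/2$, although we cannot say which.
The resulting branchings create new lists of the same kind. A class of
configurations that reproduces itself under every perturbation is a familiar
device in dynamics (see \cite{BD,MY}), but no result from that theory is used.

\section{Definitions and reminders}

\subsection{Notation}

Throughout, $(r_n)_{n\ge0}$ is an arbitrary sequence of real numbers. We study
$\|\lambda\theta^n-r_n\|$, which costs nothing more than the case $r_n=0$.
Hausdorff dimension is denoted by $\dim$. We will use twice the identity
\begin{equation}\label{eq:id}
\frac{(\rho X+D)^2}{X+D'}=\rho^2X+2\rho D-\rho^2D'+\frac{(D-\rho D')^2}{X+D'} .
\end{equation}

\subsection{Pisot sequences}

The two statements of this subsection go back to \cite{Pi}. We include the short
proofs, since our sequences need not consist of integers.

\begin{theorem}\label{thm:count}
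Only countably many $\theta>1$ admit a $\lambda\neq0$ such that
$\limsup_n\|\lambda\theta^n-r_n\|<1/(2(\theta+1)^2)$.
\end{theorem}

\begin{proof}
Let $x_n=\lambda\theta^n+\varepsilon_n$ be a point of $r_n+\Z$ nearest to
$\lambda\theta^n$. By \eqref{eq:id},
$$
x_{n+1}-\frac{x_n^2}{x_{n-1}}
=\varepsilon_{n+1}-2\theta\varepsilon_n+\theta^2\varepsilon_{n-1}+o(1),
$$
which is less than $1/2$ in absolute value for all $n\ge n_0$, say. So the triple
$(n_0,x_{n_0-1},x_{n_0})$ determines all later terms, hence also
$\theta=\lim x_{n+1}/x_n$.
\end{proof}

\begin{lemma}\label{lem:pisot}
Let $0<c\le1$. Let $(x_n)_{n\ge0}$ be a finite or infinite real sequence with
$x_0\ge1$, $x_1\ge3x_0$ and $|x_{n+1}-x_n^2/x_{n-1}|\le c$ for $n\ge1$. Put
$\rho_n=x_n/x_{n-1}$.
\begin{itemize}
\item[(i)] We have $|\rho_n-\rho_1|\le1/x_0$ for all $n\ge1$.
\item[(ii)] Suppose that the sequence is infinite and that $\rho_n\ge\sigma>1$ for
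all $n$. Then $\theta=\lim\rho_n$ and $\lambda=\lim x_n\theta^{-n}$ exist, and
$$
|\theta-\rho_n|\le\frac{c}{(\sigma-1)x_{n-1}}\quad(n\ge1),\qquad
|\lambda\theta^n-x_n|\le\frac{c}{(\sigma-1)^2}\quad(n\ge0).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\rho_{k+1}-\rho_k|\le c/x_k$. If (i) holds up to $n$, then
$\rho_1,\dots,\rho_n\ge2$, so that
$|\rho_{n+1}-\rho_1|\le\sum_{k=1}^n2^{-k}/x_0\le1/x_0$. This proves (i).

In (ii), the first inequality follows from
$\sum_{k\ge n}1/x_k\le1/((\sigma-1)x_{n-1})$. It says that
$|x_n-\theta x_{n-1}|\le c/(\sigma-1)$. Hence $\lambda$ exists, and
$\lambda\theta^n-x_n=\sum_{k>n}\theta^{n-k}(x_k-\theta x_{k-1})$ gives the second
inequality.
\end{proof}

\subsection{Hausdorff dimension}

For an integer $K\ge2$, let $\Omega_K$ be the set of infinite words
$\omega=\omega_1\omega_2\cdots$ on the alphabet $\{0,\dots,K-1\}$. The next lemma
is standard.

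\begin{lemma}\label{lem:dim}
Let $B>1$ and $\kappa>0$. Let $\omega\mapsto\theta(\omega)$ be a real function on
$\Omega_K$ such that $|\theta(\omega)-\theta(\omega')|\ge\kappa B^{-k}$ whenever
$\omega$ and $\omega'$ first differ at index $k$. Then its image has dimension at
least $\log K/\log B$.
\end{lemma}

\begin{proof}
The map $\theta(\omega)\mapsto\sum_k\omega_kK^{-k}$ is well defined, is onto
$[0,1]$, and is H\"older with exponent $\log K/\log B$.
\end{proof}

\section{Preliminary combinatorial results}\label{sec:comb}

In this section we fix
\begin{itemize}
\item real numbers $c\in(1/2,1]$ and $\alpha>0$, and we put
$W=\lceil4/\alpha\rceil$;
\item an integer $T\ge1$ so large that
$K:=\lfloor(1+\alpha)^T/4\rfloor-W$ is at least $2$;
\item integers $(d_i)_{i\in\Z}$ with $d_0=1$ and $d_i=0$ for $i<0$;
\item two numbers $X_0\in r_0+\Z$ and $X_1\in r_1+\Z$.
\end{itemize}
A \emph{word of level $n$} is a tuple $x=(x_0,\dots,x_n)$ with $x_k\in r_k+\Z$. We
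are also given a real function $F$ on words, called the \emph{predictor}. It need
only be defined on the admissible words, which we now introduce.

\begin{definition}
The \emph{admissible} words of level $1$ are the words $(X_0,X_1+h)$,
$h=0,1,\dots,W$. If $x$ is admissible of level $n$ and $y\in r_{n+1}+\Z$, then the
\emph{error} of $(x,y)$ is $y-F(x)$, and $(x,y)$ is admissible if its error lies
in $[-c,c]$. An infinite sequence is admissible if all its prefixes of level at
least $1$ are.
\end{definition}

\begin{definition}
Let $x,x'$ be words of level $n$, and let $1\le j\le n$. There is a \emph{link of
date $j$} from $x$ to $x'$ if
$$
x'_k=x_k+d_{k-j}\qquad(0\le k\le n).
$$
A \emph{chain with $g$ links} is a list $x^0,\dots,x^g$ of admissible words of the
same level, with a link from each word to the next.
\end{definition}

Two words joined by a link of date $j$ agree before index $j$, and $x'_j=x_j+1$.
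A chain is therefore strictly increasing in the lexicographic order, and its words
are distinct.

We assume that the predictor satisfies the following condition.

\begin{itemize}
\item[(H)] Whenever $x,x'$ are admissible of level $n$, there is a link of date
$j$ from $x$ to $x'$, and $i:=n+1-j\le2T$, we have
$$
\alpha\le F(x')-F(x)-d_i\le2c-1 .
$$
\end{itemize}

Note that (H) involves only differences of values of $F$. Nothing is assumed about
the fractional part of $F(x)$ itself.

\begin{lemma}\label{lem:step}
Consider a chain of level $n$ with $g$ links, all of date at least $n+1-2T$. Then
there is a chain of level $n+1$, made of extensions of its words, whose links
consist of $g$ links with the same dates as before and at least $\alpha g-2$ links
of date $n+1$.
\end{lemma}

\begin{proof}
Let $x^0,\dots,x^g$ be the given chain. We begin the new chain with an extension
of $x^0$ whose error $e_0$ lies in $[-1/2,1/2]$.

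Suppose that the last word written is $(x^h,y)$, with $h<g$ and error
$e\in[-c,c]$. Let $j$ be the date of the link from $x^h$ to $x^{h+1}$, and put
$$
i=n+1-j,\qquad \eta=F(x^{h+1})-F(x^h)-d_i .
$$
By (H) we have $\alpha\le\eta\le2c-1\le1$.

\begin{itemize}
\item If $e-\eta\ge-c$, we append $(x^{h+1},y+d_i)$. Its error is
$e-\eta\in[-c,c]$, and it is joined to the preceding word by a link of date $j$.

\item If $e-\eta<-c$, we first append $(x^h,y+1)$. Its error satisfies
$$
-c\le e+1<1-c+\eta\le c,
$$
and it is joined to the preceding word by a link of date $n+1$. We then append
$(x^{h+1},y+1+d_i)$. Its error $e+1-\eta$ lies between $e$ and $e+1$, hence in
$[-c,c]$, and it is joined to the preceding word by a link of date $j$.
\end{itemize}

We stop on reaching an extension of $x^g$. If the second case has occurred $s$
times, the last error is at most $e_0+s-\alpha g$. It is also at least $-c$, so
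$s\ge\alpha g-c-e_0\ge\alpha g-2$.
\end{proof}

Condition (H) says nothing about old links, so these must be discarded from time to
time. We now show that enough recent links remain.

\begin{proposition}\label{prop:tree}
Under {\rm(H)} there are infinite admissible sequences $x^\omega$,
$\omega\in\Omega_K$, with the following property. If $\omega$ and $\omega'$ first
differ at index $k$, then $x^\omega$ and $x^{\omega'}$ first differ at an index $n$
with $1\le n\le kT+1$.
\end{proposition}

\begin{proof}
Put $n_k=kT+1$. Call \emph{$k$-block} a chain of level $n_k$ with exactly $W$
links, all of date greater than $n_k-T$. The admissible words of level $1$ form a
$0$-block.

Starting from a $k$-block, we can apply Lemma~\ref{lem:step} $T$ times, since all
dates are greater than $n_{k+1}-2T$. Each application replaces the number $g$ of
links by at least $(1+\alpha)g-2$, so it multiplies $g-2/\alpha$ by at least
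$1+\alpha$. As $W-2/\alpha\ge W/2$, we obtain a chain of level $n_{k+1}$ with
$$
g\ge\frac W2(1+\alpha)^T
$$
links. Exactly $W$ of them have date at most $n_k$.

Remove these $W$ links, which leaves $W+1$ pieces. Cut each piece into groups of
$W+1$ consecutive words, discarding at most $W$ words per piece. Each group is a
$(k+1)$-block, and the number of groups is at least
$$
\frac{g+1-W(W+1)}{W+1}\ge\frac{(1+\alpha)^T}{4}-W\ge K .
$$
We keep $K$ of them, number them from $0$ to $K-1$, and call them the children of
the $k$-block. Two different children have no word in common.

Each $\omega\in\Omega_K$ now determines blocks $C_0,C_1,\dots$, where $C_k$ is the
child of $C_{k-1}$ numbered $\omega_k$. All links of $C_{k+1}$ have date greater
than $n_k$. Its words therefore have a common prefix $w_k$ of level $n_k$, which is
a word of $C_k$. In particular $w_{k+1}$ extends $w_k$, and the words $w_k$ define
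an infinite admissible sequence $x^\omega$.

If $\omega$ and $\omega'$ first differ at index $k$, their words $w_k$ lie in
different children of the same block. They are thus distinct words of level
$kT+1$, and both begin with $X_0$.
\end{proof}

\section{First results}

Our predictors will be close to linear recurrences with characteristic polynomial
$(z-\tau)^m$, where $m=1$ or $2$. To obtain (H) we need a sequence of integers
$(d_i)$ that satisfies such a recurrence up to small errors, all of the same sign.

\begin{definition}
Let $m\in\{1,2\}$, and let $(d_i)$ be integers with $d_0=1$ and $d_i=0$ for $i<0$.
For $i\ge1$ put
$$
\eta_i(\theta)=
\begin{cases}
\theta d_{i-1}-d_i&\text{if } m=1,\\
2\theta d_{i-1}-\theta^2d_{i-2}-d_i&\text{if } m=2.
\end{cases}
$$
We say that $(d_i)$ is an \emph{$(a,b)$-guide of order $m$ and base $\tau$} if
$a\le\eta_i(\tau)\le b$ for all $i\ge1$.
\end{definition}

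Guides are produced by the usual nested interval argument (compare
\cite{Le,Sch}). Only one choice is needed at each step.

\begin{proposition}\label{prop:guide}
Let $0<a<b<1$ and $N\ge3$.
\begin{itemize}
\item[(i)] If $N\in\Z$ and $(b-a)(N-1)\ge1$, there is an $(a,b)$-guide of order $1$
with base in $[N+a,N+b]$.
\item[(ii)] If $2N\in\Z$ and $(b-a)(N-1-b/2)\ge1$, there is an $(a,b)$-guide of
order $2$ with base in $[N+a/2,N+b/2]$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $m=1$, $q=N$ in case (i), and $m=2$, $q=N-b/2$ in case (ii). In both cases
$$
q(b-a)\ge1+(b-a).
$$
We construct integers $d_i$ and nested compact intervals $I_i$ such that $\eta_i$
is increasing on $I_i$ and maps it onto $[a,b]$. Any point of $\bigcap I_i$ is then
a suitable base. We start with $d_1=mN$ and $I_1=[N+a/m,N+b/m]$.

Suppose that $d_1,\dots,d_i$ and $I_1\supset\dots\supset I_i$ have been
constructed. The function $f=\eta_{i+1}+d_{i+1}$ is already known, since it does
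not involve $d_{i+1}$. We claim that $f'\ge q\,\eta_i'>0$ on $I_i$.

\begin{itemize}
\item In case (i) we have $f'=d_i$ and $\eta_i'=d_{i-1}$. For $1\le k\le i$ and
$\theta\in I_i$ we get, by induction on $k$,
$d_k=\theta d_{k-1}-\eta_k(\theta)>Nd_{k-1}-1$, hence $d_k\ge Nd_{k-1}>0$.

\item In case (ii) put $u_k=d_k-\theta d_{k-1}$. Then $f'=2u_i$,
$\eta_i'=2u_{i-1}$, and $u_k=\theta u_{k-1}-\eta_k$ for $k\ge1$. On $I_i$ we have
$u_0=1$ and $u_1=2N-\theta\ge q>2$. For $2\le k\le i$ we get, by induction on $k$,
$$
u_k\ge\theta u_{k-1}-b\ge(\theta-b/2)u_{k-1}\ge q\,u_{k-1}.
$$
\end{itemize}

This proves the claim. So $f(I_i)$ is a compact interval of length at least
$1+(b-a)$, and it contains $d_{i+1}+[a,b]$ for some integer $d_{i+1}$. We take for
$I_{i+1}$ the preimage of $d_{i+1}+[a,b]$ in $I_i$.
\end{proof}

\begin{example}
Take $m=2$, $N=3$, $a=1/15$ and $b=2/3$. The construction gives a guide that begins
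with $1,\,6,\,28,\,118,\,470$ and whose base lies between $3.228$ and $3.240$.
\end{example}

\section{Main results}

\subsection{The multiplier $\lambda$ is free}

\begin{proposition}\label{prop:main}
Let $N\ge3$ with $2N\in\Z$. Let $a,b,C$ satisfy
$$
0<a<b<2C-1\le1,\qquad(b-a)(N-1-b/2)\ge1 .
$$
Let $E$ be the set of $\theta\in(N,N+C-1/2)$ for which there is $\lambda\ge1$ with
$$
\|\lambda\theta^n-r_n\|\le\frac{C}{(\theta-1)^2}\qquad\text{for all }n\ge0 .
$$
Then $\dim E\ge\log(1+a)/\log(N+1)$.
\end{proposition}

\begin{proof}
Let $(d_i)$ be an $(a,b)$-guide of order $2$ with base $\tau\in[N+a/2,N+b/2]$.
Choose $\alpha\in(0,a)$, and $c<C$ with $b<2c-1$. Let $W$, $T$ and $K$ be as in
Section~\ref{sec:comb}. Next choose $\delta>0$ so small that, with
$\sigma=\tau-\delta$ and $J=[\tau-\delta,\tau+\delta]$,
\begin{equation}\label{eq:J}
J\subset(N,N+C-\tfrac12),\qquad
\frac{c}{(\sigma-1)^2}\le\frac{C}{(\tau+\delta-1)^2},
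\end{equation}
and
\begin{equation}\label{eq:eta}
\eta_i(J)\subset(\alpha,2c-1)\qquad\text{for }1\le i\le2T .
\end{equation}
Finally let $X_0\in r_0+\Z$ be large, let $X_1$ be the point of $r_1+\Z$ in
$[\tau X_0,\tau X_0+1)$, and take as predictor
$$
F(x_0,\dots,x_n)=\frac{x_n^2}{x_{n-1}} .
$$
By Lemma~\ref{lem:pisot}(i), every ratio $x_k/x_{k-1}$ in an admissible word is
within $(W+2)/X_0$ of $\tau$. It thus belongs to $J$ if $X_0$ is large.

We check (H). Let $x,x'$ and $i$ be as in that condition, so that
$x'_n=x_n+d_{i-1}$ and $x'_{n-1}=x_{n-1}+d_{i-2}$. With $\rho=x_n/x_{n-1}\in J$,
identity \eqref{eq:id} gives
$$
F(x')-F(x)-d_i=\eta_i(\rho)+\frac{(d_{i-1}-\rho d_{i-2})^2}{x'_{n-1}} .
$$
Since $i\le2T$ and $x'_{n-1}\ge X_0$, the last term tends to $0$ as
$X_0\to\infty$, uniformly in $n$, $x$ and $x'$. By \eqref{eq:eta} and the
compactness of $J$, condition (H) holds when $X_0$ is large.

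Proposition~\ref{prop:tree} now provides sequences $x^\omega$. By
Lemma~\ref{lem:pisot}(ii) each of them defines numbers $\theta(\omega)\in J$ and
$\lambda(\omega)\ge X_0-1\ge1$, and by \eqref{eq:J} we have $\theta(\omega)\in E$.

Suppose that $\omega$ and $\omega'$ first differ at index $k$. Then $x^\omega$ and
$x^{\omega'}$ first differ at an index $n$ with $1\le n\le kT+1$, and there they
differ by a nonzero integer. Their ratios $\rho_n$ therefore differ by at least
$1/x^\omega_{n-1}$. Lemma~\ref{lem:pisot}(ii) gives
$$
|\theta(\omega)-\theta(\omega')|
\ge\Bigl(1-\frac{2c}{\sigma-1}\Bigr)\frac1{x^\omega_{n-1}}
\ge\Bigl(1-\frac{2c}{\sigma-1}\Bigr)\frac{(N+1)^{-kT}}{X_0}.
$$
The factor in parentheses is positive, because $\sigma>3$ and $c<1$. By
Lemma~\ref{lem:dim},
$$
\dim E\ge\frac{\log K}{T\log(N+1)} .
$$
As $T\to\infty$ we have $(\log K)/T\to\log(1+\alpha)$. It remains to let $\alpha$
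tend to $a$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\ge3$ with $2N\in\Z$. The set of $\theta\in(N,N+1/2)$ for which there is
$\lambda\ge1$ with
$$
\|\lambda\theta^n-r_n\|\le\frac1{2(\theta-1)(\theta-2)}\qquad\text{for all }n\ge0
$$
has positive Hausdorff dimension. In particular it contains uncountably many
transcendental numbers.
\end{theorem}

\begin{proof}
Put $b=1/(N-3/2)\le2/3$. Then
$$
b\Bigl(N-1-\frac b2\Bigr)=1+\frac{b(1-b)}2>1,\qquad
b\Bigl(N-2+\frac b2\Bigr)=1-\frac{b(1-b)}2<1 .
$$
By the first inequality there is $a\in(0,b)$ with $(b-a)(N-1-b/2)\ge1$. By the
second there is $b'\in(b,1)$ with $b'(N-2+b'/2)<1$. We apply
Proposition~\ref{prop:main} with $2C-1=b'$. For $N<\theta<N+b'/2$ we have
$b'<1/(\theta-2)$, that is, $2C<(\theta-1)/(\theta-2)$. The result follows.
\end{proof}

For a fixed constant we also get a bound on the dimension.

\begin{theorem}\label{thm:const}
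For $C>0$, let $E_C$ be the set of $\theta>1$ for which there is $\lambda\ge1$ with
$\|\lambda\theta^n-r_n\|\le C/\theta^2$ for all $n\ge0$.
\begin{itemize}
\item[(i)] If $C<1/2$, then $E_C\cap(N,\infty)$ is countable for large $N$.
\item[(ii)] If $1/2<C\le1$, then as $N\to\infty$ with $2N\in\Z$,
$$
\dim\bigl(E_C\cap(N,N+\tfrac12)\bigr)\ge\frac{\log(2C)-O(1/N)}{\log N}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:count}. For (ii) put $C'=C(1-1/N)^2$, so
that $C'/(\theta-1)^2\le C/\theta^2$ for $\theta\ge N$. When $N$ is large,
Proposition~\ref{prop:main} applies with $C'$ in place of $C$,
$b=2C'-1-1/N$ and $a=b-1/(N-3/2)$. We have $1+a=2C-O(1/N)$.
\end{proof}

For $0<t<1/2$, let $\vartheta(t)$ be the infimum of the numbers $x$ such that
uncountably many $\theta\in(1,x)$ admit a $\lambda\ne0$ with
$\|\lambda\theta^n\|\le t$ for all large $n$. A bound of the form \eqref{eq:boyd}
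leads only to $\vartheta(t)\le t^{-1/2}+O(1)$.

\begin{corollary}\label{cor:free}
For $0<t<1/2$ we have
$$
\frac1{\sqrt{2t}}-1\le\vartheta(t)\le\frac1{\sqrt{2t}}+3 .
$$
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:count}. For the upper bound, apply
Theorem~\ref{thm:main} with the least $N\in\frac12\Z$ such that
$N\ge(2t)^{-1/2}+2$.
\end{proof}

For the recurrence itself, the critical value is exactly $1/2$.

\begin{corollary}\label{cor:seq}
Consider the sequences of positive integers $(a_n)_{n\ge0}$ such that
$|a_{n+1}-a_n^2/a_{n-1}|\le C$ for all $n\ge1$. If $C<1/2$, there are countably
many. If $C>1/2$, there are uncountably many, and the limits of $a_{n+1}/a_n$ form
a set of positive Hausdorff dimension.
\end{corollary}

\begin{proof}
If $C<1/2$, the sequence is determined by $a_0$ and $a_1$. If $C>1/2$, we may
assume $C\le1$. Choose $0<a<b<2C-1$ and $N$ large, and take the sequences
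$x^\omega$ from the proof of Proposition~\ref{prop:main}, with $r_n=0$.
\end{proof}

\subsection{One of $\lambda$ and $\theta$ is prescribed}

Here the known bounds on $t$ are $1/(2(\theta+1))$ for countability and
$1/(\theta-1)$ for uncountability \cite{Sch}.

\begin{theorem}\label{thm:fixed}
Let $N\ge3$ be an integer, and consider the condition
\begin{equation}\label{eq:one}
\|\lambda\theta^n-r_n\|\le\frac1{2(\theta-2)}\qquad\text{for all large }n .
\end{equation}
\begin{itemize}
\item[(i)] For every $\lambda\ne0$, the set of $\theta\in(N,N+1)$ satisfying
\eqref{eq:one} has positive Hausdorff dimension.
\item[(ii)] There is an interval $J\subset(N,N+1)$ of positive length such that,
for every $\theta\in J$, uncountably many $\lambda$ satisfy \eqref{eq:one}.
\end{itemize}
\end{theorem}

\begin{proof}
The inequality $v(N-2+v)<1$ holds for $v=1/(N-1)$. We can therefore choose
$0<a<b<2c-1<1$ with
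$$
(b-a)(N-1)\ge1,\qquad(2c-1)(N-2+b)<1 .
$$
Let $(d_i)$ be an $(a,b)$-guide of order $1$ with base $\tau\in[N+a,N+b]$. Then
$2c-1<1/(\tau-2)$, that is, $c/(\tau-1)<1/(2(\tau-2))$. Put $\alpha=a/2$, and let
$W$, $T$ and $K$ be as in Section~\ref{sec:comb}. Choose $\delta>0$ so small that,
with $\sigma=\tau-\delta$ and $J=[\tau-\delta,\tau+\delta]$, we have
$J\subset(N,N+1)$,
\begin{equation}\label{eq:J1}
\frac c{\sigma-1}\le\frac1{2(\theta-2)}\qquad\text{for }\theta\in J,
\end{equation}
and
\begin{equation}\label{eq:eta1}
\alpha\le\eta_i(\rho)\le2c-1\qquad\text{for }|\rho-\tau|\le2\delta,\ 1\le i\le2T .
\end{equation}
Note that $2c/(\sigma-1)<1$.

We first prove (ii). Let $\theta\in J$, take any $X_0$ and $X_1$, and put
$F(x_0,\dots,x_n)=\theta x_n$. The quantity in (H) is $\eta_i(\theta)$, so (H)
holds. For each sequence $x=x^\omega$ of Proposition~\ref{prop:tree}, the limit
$\lambda=\lim x_n\theta^{-n}$ exists, and $|\lambda\theta^n-x_n|\le c/(\theta-1)$
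for $n\ge1$. This gives \eqref{eq:one}. Since $c/(\theta-1)<1/2$, distinct
sequences give distinct numbers $\lambda$.

We now prove (i). Changing the signs of the $r_n$ if necessary, we may assume
$\lambda>0$. For $k\ge1$ and $y>0$ put $G_k(y)=\lambda(y/\lambda)^{(k+1)/k}$, so
that
\begin{equation}\label{eq:G}
G_k(\lambda u^k)=\lambda u^{k+1},\qquad G_k'(\lambda u^k)=(1+1/k)u\qquad(u>0).
\end{equation}
Let $p$ be a large integer. We apply Section~\ref{sec:comb} to the sequence
$(r_{p+n})_{n\ge0}$, with any $X_0$, with
$X_1\in[\lambda\tau^{p+1},\lambda\tau^{p+1}+1)$, and with
$$
F(x_0,\dots,x_n)=G_{p+n}(x_n).
$$

We claim that, if $p$ is large, the terms of any admissible word can be written
$x_n=\lambda\theta_n^{p+n}$ with $\theta_n\in J$, for $n\ge1$. We use the
inequality $|u^k-v^k|\ge u^{k-1}|u-v|$, valid for $u,v>0$. It gives
$|\theta_1-\tau|\le(W+1)/(\lambda\sigma^p)$. If $\theta_n\in J$, then
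$|x_{n+1}-\lambda\theta_n^{p+n+1}|\le1$. So $x_{n+1}>0$, and
\begin{equation}\label{eq:conv}
|\theta_{n+1}-\theta_n|\le\frac1{\lambda\sigma^{p+n}} .
\end{equation}
The claim follows by induction as soon as $(W+3)/(\lambda\sigma^p)\le\delta$.

By \eqref{eq:G} and the mean value theorem, the quantity in (H) equals
$\eta_i(\rho)$, where $\rho=(1+1/(p+n))u$ for some $u\in J$. For large $p$ we have
$|\rho-\tau|\le2\delta$, and (H) follows from \eqref{eq:eta1}. We fix such a $p$.

Let $x=x^\omega$ be a sequence given by Proposition~\ref{prop:tree}. By
\eqref{eq:conv}, the numbers $\theta_n$ converge to some
$\theta=\theta(\omega)\in J$, and $|\theta-\theta_n|\le2/(\lambda\sigma^{p+n})$.
Put $\Delta_n=\lambda\theta^{p+n}-x_n$. Since $(N+1)/\sigma<4/3$,
$$
|\Delta_n|\le2(p+n)(4/3)^{p+n}=o(\sigma^n).
$$
On the other hand, \eqref{eq:G} and the mean value theorem give
$|\Delta_{n+1}|\ge\sigma|\Delta_n|-c$, that is,
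$$
|\Delta_{n+1}|-\frac c{\sigma-1}\ge\sigma\Bigl(|\Delta_n|-\frac c{\sigma-1}\Bigr).
$$
Hence $|\Delta_n|\le c/(\sigma-1)$ for all $n\ge1$, and \eqref{eq:one} follows from
\eqref{eq:J1}.

Finally, suppose that $\omega$ and $\omega'$ first differ at index $k$. Then
$|x^\omega_n-x^{\omega'}_n|\ge1$ for some $n$ with $1\le n\le kT+1$, and therefore
$$
\lambda(p+n)(N+1)^{p+n}\,|\theta(\omega)-\theta(\omega')|\ge1-\frac{2c}{\sigma-1}>0 .
$$
So Lemma~\ref{lem:dim} applies with $B=(N+2)^T$.
\end{proof}

For $\lambda\ne0$, let $\vartheta_\lambda(t)$ be the infimum of the numbers $x$
such that uncountably many $\theta\in(1,x)$ satisfy $\|\lambda\theta^n\|\le t$ for
all large $n$. Theorems 3.3 and 3.6 of \cite{Sch} give
$1/(2t)-1\le\vartheta_\lambda(t)\le1/t+1$. Taking $N=\lceil1/(2t)\rceil+2$ in
Theorem~\ref{thm:fixed}(i), we see that the lower bound is the right one up to an
additive constant.

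\begin{corollary}\label{cor:fixed}
For every $\lambda\ne0$ and $0<t<1/2$ we have
$$
\frac1{2t}-1\le\vartheta_\lambda(t)\le\frac1{2t}+4 .
$$
\end{corollary}

\section{Comments and open questions}

The leading constants are now known, but several finer questions remain.

\begin{itemize}
\item The numbers $\theta$ that we construct lie near bases of guides, whereas the
constructions with two choices at each step work in every interval of their range.
For $C>1/2$, is $E_C$ uncountable in every interval far enough from the origin?

\item A heuristic count suggests that $\vartheta(t)=(2t)^{-1/2}$ and
$\vartheta_\lambda(t)=1/(2t)$ exactly. Can the additive constants in
Corollaries~\ref{cor:free} and~\ref{cor:fixed} be removed?

\item Lemma~\ref{lem:step} needs $c>1/2$, so Corollary~\ref{cor:seq} says nothing
about $C=1/2$. Can the limit ratio of a Pisot sequence, in which $a_{n+1}$ is the
integer nearest to $a_n^2/a_{n-1}$, be transcendental?
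\end{itemize}

\end{document}
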